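\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Classification and symmetry breaking]{Elliptic equations with Hardy potentials and gradient-dependent absorption:\\ classification and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the behaviour near zero and at infinity of all positive solutions, radial or not, of
$$\Delta u+(2-N-2\rho)\frac{x\cdot\nabla u}{|x|^2}+\frac{\lambda}{|x|^2}u=|x|^\theta u^q|\nabla u|^m,$$
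for $N\ge2$, arbitrary $\rho,\lambda,\theta\in\R$, and all $m>0$, $q\ge0$ with $m+q>1$. The leading term is always one of the radial profiles constructed by C\^irstea and F\u arc\u a\c seanu. In contrast, their two alternatives $(P_\pm)$ for the second term of the constant profile do not suffice for non-radial solutions. We prove that this term always exists and is given by an explicit function of the distance to a closed set $K\subseteq\Sp^{N-1}$. The empty set gives $(P_+)$, the whole sphere gives $(P_-)$, and every finite set occurs. We also find the exact range of parameters for which there is a positive solution in $\R^N\setminus\{0\}$, and show that all such solutions are radial when $\lambda\ne0$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

A basic question about an isolated singularity is how much of it the radial solutions can detect. We study this question for the equation
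\begin{equation}\label{eq}
\Delta u+(2-N-2\rho)\frac{x\cdot\nabla u}{|x|^2}+\frac{\lambda}{|x|^2}u=|x|^\theta u^q|\nabla u|^m
\end{equation}
in a punctured ball, an exterior domain, or $\R^N\setminus\{0\}$. Our only assumptions are
\begin{equation}\label{cond}
N\ge2,\qquad \rho,\lambda,\theta\in\R,\qquad m>0,\qquad q\ge0,\qquad \kappa:=m+q-1>0.
\end{equation}
Solutions are positive and of class $C^2$. By elliptic regularity \cite{GT}, this covers positive $C^1$ distributional solutions, and solutions are smooth where $\nabla u\neq0$. We write $\Sp=\Sp^{N-1}$ and
$$\Theta=\frac{\theta+2-m}{\kappa},\qquad \ell=\Theta^2+2\rho\Theta+\lambda,\qquad \Theta_\pm=-\rho\pm\sqrt{\rho^2-\lambda}\quad(\lambda\le\rho^2).$$
The scaling $u\mapsto j^\Theta u(j\,\cdot)$ preserves \eqref{eq}. The inversion $x\mapsto x/|x|^2$ replaces $(\rho,\Theta)$ by $(-\rho,-\Theta)$, so every local result below has a counterpart at infinity.

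For $m=0$ and $\rho=(2-N)/2$, the positive solutions were classified in \cite{Cmem,CF1}. Bidaut-V\'eron and Chen \cite{BC} extended this to the $p$-Laplacian, and \cite{CCM} treats a gradient-dependent potential. Ching and C\^irstea \cite{CC1} settled the case $\lambda=\theta=0$, $\rho=(2-N)/2$, $0<m<2$. The closest work to ours is that of C\^irstea and F\u arc\u a\c seanu \cite{CF}. In the whole range \eqref{cond}, they construct \emph{radial} solutions with various profiles at zero, and expand every radial solution which is assumed to have one of these profiles. We assume neither symmetry nor, in Theorems~\ref{T2} and~\ref{T3}, any behaviour at zero.

\subsection{The constant profile without radial symmetry}
Let $\Theta<0<\lambda$ and $\sigma=-\kappa\Theta/m$. By \cite[Theorem~1.1]{CF}, a radial solution with limit $\gamma\in(0,\infty)$ at zero satisfies one of
\begin{equation}\tag{$P_\pm$}
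u(x)=\gamma\pm\frac{\lambda^{1/m}}{\sigma\gamma^{\kappa/m-1}}\,|x|^\sigma(1+o(1)),
\end{equation}
and both occur. Symmetry is essential here. Indeed, if $\rho=(2-N)/2$, $q=1$ and $\theta=-2$, then $\gamma-\lambda^{1/m}x\cdot\xi$ solves \eqref{eq} near zero for every $\xi\in\Sp$. To describe all possibilities, we define, for a closed set $K\subseteq\Sp$,
$$g_K(\omega)=-\cos\big(\min\{\pi,\ \sigma\dist(\omega,K)\}\big),\qquad\omega\in\Sp.$$
Here $\dist$ is the geodesic distance and $\dist(\omega,\emptyset)=\infty$. Thus $g_\emptyset=1$, $g_\Sp=-1$ and $K=\{g_K=-1\}$.

\begin{theorem}[Constant profile, $\Theta<0<\lambda$]\label{T1}
Let \eqref{cond} hold, $\Theta<0<\lambda$ and $\gamma\in(0,\infty)$.
\begin{itemize}
\item[(I)] For every positive solution $u$ of \eqref{eq} in $B_R(0)\setminus\{0\}$ with limit $\gamma$ at zero, there is a unique closed set $K\subseteq\Sp$ such that
\begin{equation}\tag{$P_K$}
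u(x)=\gamma+\frac{\lambda^{1/m}}{\sigma\gamma^{\kappa/m-1}}\,|x|^\sigma\Big(g_K\Big(\frac{x}{|x|}\Big)+o(1)\Big)\quad\text{as }|x|\to0.
\end{equation}
\item[(II)] If $K=\emptyset$, then $u-\hat u=O(|x|^k)$ for every $k>0$, where $\hat u$ is any radial solution satisfying $(P_+)$ with the same $\gamma$.
\item[(III)] For every finite set $K\subset\Sp$, there exist $R>0$ and a positive solution of \eqref{eq} in $B_R(0)\setminus\{0\}$ satisfying $(P_K)$.
\end{itemize}
\end{theorem}

By (II), the four-term expansion of \cite[Theorem~1.1\,(I)(a)]{CF} holds for all solutions of type $(P_+)$. By (III), symmetry breaks at the second term for every choice of parameters with $\Theta<0<\lambda$. Finite sets are dense in the Hausdorff metric, so the family $\{g_K\}$ is exactly the uniform closure of the family of angular profiles that occur.

\subsection{Classification of the leading term}
At the leading order, there is no symmetry breaking. In Table~\ref{tab}, $t=\log(1/|x|)$ and $\gamma$ denotes an arbitrary positive constant.

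\begin{table}[ht]
\caption{All profiles near zero}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|}
\hline
Profile & Range\\ \hline
$\gamma$ & $\Theta<0\le\lambda$, or $\Theta=\lambda=0$\\ \hline
$E_0=[\lambda(\kappa/m)^m]^{1/\kappa}\,t^{m/\kappa}$ & $\Theta=0<\lambda$\\ \hline
$U_0=(\ell|\Theta|^{-m})^{1/\kappa}e^{\Theta t}$ & $\Theta\ne0$, $\ell>0$\\ \hline
$\gamma\Phi^+$, with $\Phi^+=e^{\Theta_+t}$ if $\lambda<\rho^2$ and $\Phi^+=te^{-\rho t}$ if $\lambda=\rho^2$ & $\lambda\le\rho^2$, $\Theta>\Theta_+$\\ \hline
$\gamma\Phi^-$, with $\Phi^-=e^{\Theta_-t}$ & $\lambda\le\rho^2$, $\Theta>\Theta_-$\\ \hline
$V_0=\big[2\sqrt{\rho^2-\lambda}/(\kappa|\Theta|^m)\big]^{1/\kappa}e^{\Theta t}\,t^{-1/\kappa}$ & $\lambda<\rho^2$, $\Theta=\Theta_-\ne0$\\ \hline
$W_0=[2(\kappa+2)/(\kappa^2|\Theta|^m)]^{1/\kappa}e^{\Theta t}\,t^{-2/\kappa}$ & $\lambda=\rho^2$, $\Theta=-\rho\ne0$\\ \hline
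$Y_0=[2|\rho|\,(|m-1|/\kappa)^{1-m}]^{1/\kappa}\,t^{(m-1)/\kappa}$ & $\lambda=\Theta=0<\rho(m-1)$\\ \hline
$Z_0=[(q+1)(2-m)^{1-m}\kappa^{m-2}]^{1/\kappa}\,t^{(m-2)/\kappa}$ & $\lambda=\Theta=\rho=0$, $m<2$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}[Classification]\label{T2}
Let \eqref{cond} hold and let $u$ be any positive solution of \eqref{eq} in $B_R(0)\setminus\{0\}$. Among the profiles in Table~\ref{tab} whose range contains the given parameters, there is exactly one, say $\Psi$, such that $u(x)/\Psi(x)\to1$ as $|x|\to0$.
\end{theorem}

Each profile is attained throughout its range, by a radial solution from \cite{CF} or, when $\lambda=0$, by a constant. The exhaustiveness of the list is announced in \cite{CF} as the subject of a sequel, which to our knowledge has not appeared.

\subsection{Global solutions}

\begin{theorem}[Liouville theorem and symmetry]\label{T3}
Let \eqref{cond} hold. Equation \eqref{eq} has no positive solution in $\R^N\setminus\{0\}$ if and only if
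\begin{equation}\label{non}
\big(\lambda<0\ \text{ and }\ \ell\le0\big)\qquad\text{or}\qquad\big(\Theta=0\ \text{ and }\ \lambda>\rho^2\big).
\end{equation}
If $\lambda\ne0$, then every positive solution in $\R^N\setminus\{0\}$ is radial.
\end{theorem}

For $m=0$, the existence criterion of \cite{CF1} is $\ell>0$. For $m>0$, that condition is therefore neither necessary nor sufficient, even if $\lambda\neq0$.

\subsection{Discussion of the results}
\emph{1. Strategy and sources of the methods.} We start from a Bernstein inequality for $\log u$, valid for all $m>0$; see \cite{CC2} for earlier gradient estimates with this type of absorption. For Theorem~\ref{T1}, we view \eqref{eq} as an eikonal equation on a metric cone, with a viscosity that vanishes at the vertex. The representation formula for the eikonal equation and the idea of a vanishing viscosity rate are classical \cite{Li,CL}. Here they make the rescalings of $u$ almost monotone, which gives a unique limit. To prescribe $K$, we use boundary data with finitely many wells. A Hessian estimate shows that each well contributes at most one point, and Brouwer's theorem adjusts the depths and positions of the wells. For Theorem~\ref{T2}, we follow the strategy of \cite{BC} of comparing an arbitrary solution with a radial one. The inversion is used as in \cite{CCM,CF}.

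\emph{2. What remains open.} We do not determine which infinite sets $K\neq\Sp$ occur, nor whether $K=\Sp$ forces the solution to be radial.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{S2} contains the common tools. Theorem~\ref{T1} is proved in Sections~\ref{S3} and~\ref{S4}. Sections~\ref{S5} and~\ref{S6} are independent of these two sections and prove Theorems~\ref{T2} and~\ref{T3}.

\section{Gradient estimates and comparison}\label{S2}

We use the variables $t=\log(1/|x|)$ and $\omega=x/|x|$. Except in the proof of Lemma~\ref{comp}, $\nabla$ and $\Delta$ now refer to the cylinder $\R\times\Sp$. With $\cL=\Delta+2\rho\,\partial_t$, equation \eqref{eq} becomes
\begin{equation}\label{cyl}
\cL u+\lambda u=e^{-\kappa\Theta t}u^q|\nabla u|^m.
\end{equation}
Hence $v=\log u$ solves
\begin{equation}\label{veq}
\cL v+|\nabla v|^2+\lambda=A:=e^{\kappa v}G(t,|\nabla v|)
\end{equation}
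with $G(t,p)=e^{-\kappa\Theta t}p^m$. We also need truncations of this function $G$.

\begin{lemma}\label{bern}
Let $v$ solve \eqref{veq}, where for $p>0$ the function $G$ is smooth and positive, with $|G_t|+p|G_p|\le\Lambda G$. Let $\psi(t)>0$ be smooth. Suppose that $|\nabla v|/\psi$ has a positive local maximum at a point where $|\psi'|\le k\psi$ and $|\psi''|\le k^2\psi$, with $k\ge1$. Then, at that point,
$$|\nabla v|\le Ck\qquad\text{and}\qquad|A-\lambda|\le Ck^{3/2}|\nabla v|^{1/2},$$
where $C$ depends only on $N,\rho,\lambda,\kappa,\Lambda$.
\end{lemma}

\begin{proof}
Set $w=|\nabla v|$. At the maximum point, $|\nabla w|\le kw$ and $\Delta w\le k^2w$. The cylinder has non-negative Ricci curvature, so Bochner's formula and \eqref{veq} give
$$2k^2w^2\ge\tfrac12\Delta w^2\ge\frac{(\Delta v)^2}{N}+\kappa Aw^2-\Lambda A(w+|\nabla w|)-2(w^2+|\rho|w)|\nabla w|.$$
With $Z=A+w^2$, this yields
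\begin{equation}\label{b1}
(\Delta v)^2+Aw^2\le Ckw(kw+Z).
\end{equation}
Now $Z^2=(A-w^2)^2+4Aw^2$ and $A-w^2=\Delta v+2\rho v_t+\lambda$. Hence $Z^2\le C(k^2Z+kZ^{3/2}+1)$, so that $Z\le Ck^2$. Returning to \eqref{b1}, we get $(\Delta v)^2\le Ck^3w$. Finally, $|A-\lambda|\le|\Delta v|+w^2+2|\rho|w$.
\end{proof}

\begin{cor}\label{grad}
Every positive solution of \eqref{cyl} in $\{t>T\}$ satisfies $|\nabla\log u|\le C_0$ in $\{t>T+1\}$, where $C_0$ depends only on the parameters in \eqref{cond}.
\end{cor}

\begin{proof}
For $t_0>T+1$, maximise $|\nabla v|/\psi$ over $|t-t_0|<1$, where $\psi=(1-(t-t_0)^2)^{-1}$. Lemma~\ref{bern} applies with $k$ equal to the value of $4\psi$ at the maximum point.
\end{proof}

The next comparison principle includes $m<1$, when the nonlinearity is not Lipschitz in the gradient.

\begin{lemma}\label{comp}
Let $\lambda\ne0$ and let $u_1,u_2$ be positive solutions of \eqref{eq} in an open subset of $\R^N\setminus\{0\}$. Then $u_1/u_2$ has no local maximum with value greater than $1$.
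\end{lemma}

\begin{proof}
Suppose that it has one at $x_0$, with value $c>1$. Put $z=cu_2$ and $h=z-u_1$, so that $h\ge0$ near $x_0$ and $h(x_0)=0$. The function $z$ solves \eqref{eq} with the right-hand side multiplied by $c^{-\kappa}$. Near $x_0$, for some $\delta>0$,
$$c^{-\kappa}z^q|\nabla z|^m\le(1-\delta)u_1^q|\nabla u_1|^m+C|\nabla h|^m.$$
Therefore, for some $c_0>0$,
\begin{equation}\label{c1}
\Delta h\le C(h+|\nabla h|+|\nabla h|^m)-c_0|\nabla u_1|^m\quad\text{near }x_0.
\end{equation}
If $m\ge1$, the strong maximum principle gives $h\equiv0$ near $x_0$. Then $u_1$ is locally constant by \eqref{c1}, which contradicts $\lambda\ne0$.

Let $m<1$. At $x_0$, \eqref{c1} and $D^2h\ge0$ force $\nabla u_1=0$ and $D^2h=0$. By \eqref{eq}, $\Delta u_1(x_0)\ne0$. Thus the mean of $|\nabla u_1|^m$ over $B_r(x_0)$ is at least $c_1r^m$ for small $r$, with $c_1>0$, whereas $h+|\nabla h|+|\nabla h|^m=o(r^m)$ on that ball. It follows that $\int_{B_r(x_0)}\Delta h<0$ for all small $r$. The spherical means of $h$ about $x_0$ are then negative, a contradiction.
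\end{proof}

\section{The second term of the constant profile (Proof of Theorem~\ref{T1}\,(I), (II))}\label{S3}

In this section and the next, $\Theta<0<\lambda$. We set
$$s=\sigma^{-1}\lambda^{1/m}\gamma^{-\kappa/m}|x|^\sigma,\qquad f=\log(u/\gamma),$$
and use the cone metric $ds^2+\sigma^2s^2d\omega^2=(\sigma s)^2(dt^2+d\omega^2)$. Its covariant derivative is denoted by $D$, so $|Df|=|\nabla f|/(\sigma s)$. Equation \eqref{cyl} becomes
\begin{equation}\label{feq}
\cL f+|\nabla f|^2=\lambda\big(e^{\kappa f}|Df|^m-1\big),
\end{equation}
which has the form \eqref{veq} with $A=\lambda e^{\kappa f}|Df|^m$. Statement $(P_K)$ says that $f(s,\cdot)/s\to g_K$ uniformly.

We add the vertex $0$ to the cone. Its distance is given by (see \cite[\S3.6]{BBI})
$$d\big((s,\omega),(S,\xi)\big)^2=s^2+S^2-2sS\cos\angle(\omega,\xi),\qquad\angle(\omega,\xi):=\min\{\pi,\sigma\dist(\omega,\xi)\},$$
and the balls $\cB_S=\{s\le S\}$ are geodesically convex. For $s\le S$, we have
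\begin{equation}\label{dexp}
0\le d\big((s,\omega),(S,\xi)\big)-S+s\cos\angle(\omega,\xi)\le 2s^2/S.
\end{equation}

\begin{lemma}\label{lip}
If $f$ is a bounded solution of \eqref{feq} near the vertex, then $|Df|$ is bounded near the vertex.
\end{lemma}

\begin{proof}
Fix a small $S$ and let $\psi=s+\e/s$ with $\e>0$. By Corollary~\ref{grad}, $|\nabla f|/\psi$ attains its maximum over $0<s\le S$. If this happens at an interior point, Lemma~\ref{bern} with $k=1+\sigma$ bounds $A$, and hence $|Df|$, at that point. In either case, the maximum is bounded independently of $\e$. Let $\e\to0$.
\end{proof}

\begin{lemma}\label{HL}
Let $S\le1$ and let $f\in C(\cB_S)$ solve \eqref{feq} for $0<s<S$, with $|Df|\le L$ and $|f|\le LS$. Then
$$|f-F|\le CS^{6/5}\ \text{ on }\cB_S,\qquad\text{where }F(x)=\min_{y\in\{0\}\cup\{s=S\}}\big(f(y)+d(x,y)\big).$$
The constant $C$ depends only on $L$ and the parameters in \eqref{cond}.
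\end{lemma}

\begin{proof}
We may assume that $h:=S^{1/5}$ is small. Fix $t_0$ with $s(t_0)<e^{-h}S$ and maximise
$$\frac{|Df|}{1+Lh^{-2}(t-t_0)^2}\qquad\text{over }|t-t_0|\le h.$$
At the two ends, this quotient is less than $1$. At an interior maximum, Lemma~\ref{bern} with $k=C/h$ gives $|A-\lambda|\le Ch^{-3/2}S^{1/2}=Ch$. Hence $|Df|\le1+Ch$ for $s<e^{-h}S$. Using $|Df|\le L$ in the remaining layer, we get $|f(x)-f(y)|\le d(x,y)+ChS$ on $\cB_S$. Thus $f\le F+ChS$.

For the reverse inequality, note that $F$ is $1$-Lipschitz and $F\le f$ on $\{0\}\cup\{s=S\}$. Let $F_h$ be the average of $F(t+\tau,Q\omega)$ against a mollifier of width $h$ in $(\tau,Q)\in\R\times SO(N)$, supported near the identity and in $\tau>0$. These maps contract the cone and fix its vertex. Moreover, $\Delta$ is the sum of the squares of $\partial_t$ and of the infinitesimal rotations. Moving one derivative onto the mollifier in each second-order term, we obtain
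$$|DF_h|\le1,\qquad|F_h-F|\le ChS,\qquad|\cL F_h|\le CS/h\qquad\text{for }0<s\le S.$$
At a minimum of $f-(1-h)F_h$ in $\{0<s<S\}$, equation \eqref{feq} would give
$$-CS/h\le\lambda\big(e^{\kappa LS}(1-h)^m-1\big),$$
which fails for small $S$. So the minimum is attained on $\{0\}\cup\{s=S\}$, and $f\ge F-ChS$.
\end{proof}

\begin{lemma}\label{mono}
Let $S_0\le1$ and let $f$ solve \eqref{feq} for $0<s<S_0$, with $|Df|\le L$ and $f(0)=0$. Then $f(s,\cdot)/s$ converges uniformly as $s\to0$ to $g_K$, for a closed set $K$. Moreover, with $C$ as in Lemma~\ref{HL},
\begin{equation}\label{mon}
\frac{f(s',\omega)}{s'}\ge\frac{f(s,\omega)}{s}-Cs^{1/11}\qquad\text{for }0<s'\le s\le S_0^{11/10}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{HL} on $\cB_S$, for $S\le S_0$. At the vertex, it gives $f(S,\cdot)+S\ge-CS^{6/5}$. Put $a_S=(f(S,\cdot)+S)^+$. By \eqref{dexp}, for $s\le S$,
\begin{equation}\label{rep}
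\frac{f(s,\omega)}s=\min\Big\{1,\ \min_{\xi\in\Sp}\Big[\frac{a_S(\xi)}{s}-\cos\angle(\omega,\xi)\Big]\Big\}+O\Big(\frac sS+\frac{S^{6/5}}s\Big).
\end{equation}
The main term is non-increasing in $s$. Taking $S=s^{10/11}$, we get \eqref{mon} for $s/2\le s'\le s$. Summing over dyadic scales gives \eqref{mon} in general. The functions $f(s,\cdot)/s$ are uniformly bounded and uniformly Lipschitz, so \eqref{mon} implies that they converge uniformly to some $g\le1$.

Let $K$ be the closed set of all limits of sequences $\xi_n$ such that $a_{S_n}(\xi_n)=o(S_n^{11/10})$ for some $S_n\to0$. Using \eqref{rep} with $S=S_n$ and $s=S_n^{11/10}$, we find $g\le-\cos\angle(\cdot,\xi)$ for every $\xi\in K$. Thus $g\le g_K$.

Conversely, let $g(\omega)<1$. Use \eqref{rep} with $s=S^{23/20}$, for which the error still tends to zero. For small $S$, a minimiser $\xi_S$ satisfies $a_S(\xi_S)\le2s=o(S^{11/10})$. Any limit point $\xi$ of $\xi_S$ therefore lies in $K$, and $g(\omega)\ge-\cos\angle(\omega,\xi)\ge g_K(\omega)$. Hence $g=g_K$.
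\end{proof}

Lemmas~\ref{lip} and~\ref{mono} prove Theorem~\ref{T1}\,(I). If $f$ has a finite limit $f(0)\ne0$, then $f-f(0)$ solves \eqref{feq} with $s$ replaced by $e^{-\kappa f(0)/m}s$. So there is a closed set $K(f)$ such that
\begin{equation}\label{lim}
\frac{f(s,\cdot)-f(0)}{s}\to e^{-\kappa f(0)/m}\,g_{K(f)}\qquad\text{as }s\to0.
\end{equation}

\begin{lemma}\label{max}
Let $f_1,f_2\in C(\cB_S)$ solve \eqref{feq} for $0<s<S$. If $K(f_2)\ne\emptyset$, then $f_1-f_2\le\max_{\{s=S\}}(f_1-f_2)^+$ on $\cB_S$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{comp}, $f_1-f_2$ attains a positive maximum at the vertex. Then $f_1-f_1(0)\le f_2-f_2(0)$. Evaluating \eqref{lim} at a point of $K(f_2)$ gives $-e^{-\kappa f_1(0)/m}\le-e^{-\kappa f_2(0)/m}$. This contradicts $f_1(0)>f_2(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,{\rm(II)}]
Let $\hat f=\log(\hat u/\gamma)$. By \cite[Lemma~2.2]{CF}, $r^{1-\sigma}\hat u^{\kappa/m-1}\hat u'(r)\to\lambda^{1/m}$, that is, $\hat f_s\to1$. Fix $k\geq2$ and put $\Pi(s)=s^k/(2kS^{k-1})$, so that $0<\Pi'\le1/2$ on $(0,S]$. For small $S$, we have $|f-\hat f|\le\Pi$ on $\{0\}\cup\{s=S\}$. At a positive interior maximum of $f-\hat f-\Pi$, equation \eqref{feq} gives
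$$c\,\Pi'\le\lambda e^{\kappa\hat f}\big[(\hat f_s+\Pi')^m-\hat f_s^{\,m}\big]\le\cL\Pi+|\nabla(\hat f+\Pi)|^2-|\nabla\hat f|^2\le C_ks\,\Pi',$$
with $c>0$ and $C_k$ independent of $S$. This is impossible for small $S$. A negative minimum of $f-\hat f+\Pi$ is excluded in the same way. Hence $|f-\hat f|\le\Pi$.
\end{proof}

\section{Prescribing the second term (Proof of Theorem~\ref{T1}\,(III))}\label{S4}

The empty set is realised by the radial solutions of type $(P_+)$ in \cite{CF}. To realise non-empty sets, we solve a Dirichlet problem in a small ball.

\begin{lemma}\label{dir}
Let $\Gamma$ range over a bounded subset of $C^3(\Sp)$, with $|D(s\Gamma)|\le1/2$. For all small $S$, uniformly in $\Gamma$, there is a unique $f=f_\Gamma\in C(\cB_S)$ which solves \eqref{feq} for $0<s<S$ and satisfies $f(S,\cdot)=S\Gamma$ and $K(f)\ne\emptyset$. Moreover,
$$|f|\le3S,\qquad|Df|\le3,\qquad\|f_\Gamma-f_{\Gamma'}\|_\infty\le S\|\Gamma-\Gamma'\|_\infty.$$
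\end{lemma}

\begin{proof}
Uniqueness and the last inequality follow from Lemma~\ref{max}. For existence, replace $|Df|^m$ in \eqref{feq} by $H(|Df|)$. Here $H$ is non-decreasing, smooth on $(0,\infty)$, equal to $p^m$ for $p\le3$ and constant for $p\ge4$. Set
$$\underline f=s\Gamma,\qquad\overline f=s\Gamma+2(S-s).$$
For both functions, the left-hand side of \eqref{feq} is $O(S)$, while $|D\underline f|\le1/2$ and $|D\overline f|\ge3/2$. So they are an ordered sub- and supersolution for small $S$. Between them, the truncated equation reads $\cL e^f=\lambda e^f(e^{\kappa f}H(|Df|)-1)$ and has a bounded right-hand side. The method of sub- and supersolutions gives a solution $f_n\in[\underline f,\overline f]$ in $\{1/n<s<S\}$, equal to $\overline f$ on the boundary. A subsequence converges to a solution $f$ in $\{0<s\le S\}$.

By $W^{2,p}$ estimates, the $C^{1,1/2}$ norm of $f$ on the half-cylinder is bounded independently of $S$. Since $|f|\le3S$, interpolation gives $\sup|\nabla f|\to0$ as $S\to0$. The barriers give $|Df|\le5/2$ on $\{s=S\}$. If $|\nabla f|/(s+\e/s)>3\sigma$ somewhere, this quotient has an interior maximum, at which $|Df|>3$. There $A\ge\lambda3^me^{-3\kappa S}$, whereas Lemma~\ref{bern} gives $A=\lambda+o(1)$, uniformly in $\e$. This is a contradiction for small $S$. Letting $\e\to0$, we get $|Df|\le3$. Thus $f$ solves \eqref{feq} and extends continuously to the vertex.

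Finally, $f_n$ has no interior local minimum, because $\Delta f_n=-\lambda$ at its critical points. Fix $s_1\in(0,S)$. We have $f_n(s_1,\cdot)\le2S-s_1$ and $f_n(1/n,\cdot)\to2S$. So, for large $n$, the minimum of $f_n$ over $\{1/n\le s\le s_1\}$ is attained at $s=s_1$. Hence $f(0)\ge\min f(s_1,\cdot)$ for every $s_1$, which excludes $K(f)=\emptyset$.
\end{proof}

Let $\xi_1,\dots,\xi_n$ be the prescribed points. Fix $\delta>0$, small in terms of their mutual distances and of the parameters in \eqref{cond}. Let
$$\mathcal P=\Big\{(z,\eta)\in[0,1]^n\times\Sp^{\,n}:\ \sum_iz_i=1,\ \ \dist(\eta_i,\xi_i)\le\delta\ \text{ for all }i\Big\},$$
where $\Sp^{\,n}$ denotes the $n$-fold product of $\Sp$, and put $\phi_i=\dist(\cdot,\eta_i)$. Choose a smooth non-decreasing function $\chi$, equal to $1-\cos\sigma\phi$ on $[0,4\delta]$ and constant beyond $5\delta$, with $\chi'=O(\delta)$. Choose also a smooth cut-off $0\le\chi_0\le1$, equal to $1$ on $[0,4\delta]$ and to $0$ beyond $5\delta$, with $\chi_0'=O(1/\delta)$. For $(z,\eta)\in\mathcal P$, define
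$$\Gamma=\chi\big(\min_i\phi_i\big)+\delta^3\sum_i(1-z_i)\chi_0(\phi_i).$$
Lemma~\ref{dir} applies to these data. We write $f=f_\Gamma$ and $K=K(f)$, and call $i$ \emph{active} if $K$ meets $\{\phi_i\le\delta\}$. From now on, $o(\cdot)$ refers to $S\to0$ with $\delta$ fixed. It is uniform in $(z,\eta)\in\mathcal P$ and in the points considered.

For an active $i$, we abbreviate $\phi=\phi_i$ and $b=-s\cos\angle(\omega,\eta_i)$. The function $b$ is $1$-Lipschitz. In $\{s>0,\ \phi\le4\delta\}$ it is smooth, and
\begin{equation}\label{bus}
|Db|=1,\qquad\langle Db,Ds\rangle=-\cos\sigma\phi,\qquad\langle Db,D\phi\rangle=\frac{\sin\sigma\phi}{\sigma s},\qquad s|D^2b|\le C\phi^2.
\end{equation}
In particular, along the integral curves of $-Db$, the variable $s$ increases and $\phi$ does not increase.

\begin{lemma}\label{C0}
Every point of $K$ lies within $o(1)$ of some $\eta_i$. If $i$ is active, then $z_i\ge1/n-o(1)$ and
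\begin{equation}\label{c0}
f-f(0)=b+o(s)\qquad\text{for }0<s\le S,\ \phi\le2\delta.
\end{equation}
\end{lemma}

\begin{proof}
Put $s_*=S^{23/20}$, $a=S\Gamma+S-f(0)$ and $g^s=(f(s,\cdot)-f(0))/s$. Lemma~\ref{HL} gives
\begin{equation}\label{hl2}
f(x)-f(0)=\min\Big\{s,\ \min_\xi\big[a(\xi)-S+d(x,(S,\xi))\big]\Big\}+o(s_*)\qquad\text{on }\cB_S,
\end{equation}
and in particular $\min a\ge-o(s_*)$. Since $f(0)=O(S)$, \eqref{mon} and \eqref{lim} give
\begin{equation}\label{sand}
g^{s_*}-o(1)\le g^s\le e^{-\kappa f(0)/m}g_K+Cs^{1/11}\qquad\text{for }0<s\le s_*.
\end{equation}
Let $\xi\in K$, so that $g^{s_*}(\xi)\le-1+o(1)$. By \eqref{dexp} and \eqref{hl2}, there is $\xi'$ with $\dist(\xi,\xi')=o(1)$ and $a(\xi')=o(s_*)$. Then $\Gamma(\xi')\le\min\Gamma+o(1)$. By the form of $\Gamma$, the point $\xi'$ lies within $o(1)$ of some $\eta_i$ with $z_i\ge\max_jz_j-o(1)$. Also $a(\eta_i)\le a(\xi')$, so $a(\eta_i)=o(s_*)$.

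Now let $x=(s,\omega)\in\cB_S$ with $\phi(\omega)\le2\delta$. For $\phi(\xi)\le4\delta$, the bracket in \eqref{hl2} equals $a(\eta_i)+b(S,\xi)+d(x,(S,\xi))$. Its minimum over this cap is $a(\eta_i)+b(x)$, attained by following $-Db$ from $x$. For $\phi(\xi)>4\delta$, we have $\dist(\omega,\xi)\ge\phi(\omega)$, so the bracket is at least $b(x)-o(s_*)$ by \eqref{dexp}. This proves \eqref{c0} for $s\ge s_*$. For $s\le s_*$, it follows from \eqref{sand}, because $K$ contains a point within $o(1)$ of $\eta_i$.
\end{proof}

We next upgrade \eqref{c0} to an estimate on second derivatives. Let $\Delta_c$ be the Laplacian of the cone, $\lambda_0=\lambda/\sigma^2$ and $\beta=N-2+2\rho/\sigma$. For $\e>0$ and $c\in\R$, the function $F(s,\omega)=(f(\e s,\omega)-c)/\e$ solves
\begin{equation}\label{scaled}
\e s^2\Delta_cF=\lambda_0\big(e^{\kappa(c+\e F)}|DF|^m-1\big)+\e\beta sF_s-\e^2s^2|DF|^2.
\end{equation}
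Where $DF\ne0$, let $B$ be the derivative of the right-hand side with respect to $DF$, and set $\cM_\e=\e s^2\Delta_c-\langle B,D\,\cdot\rangle$.

\begin{lemma}\label{C1}
If $i$ is active, then $|Df-Db|+s^2|D^2f|=o(1)$ for $0<s\le S/2$, $\phi\le\delta$.
\end{lemma}

\begin{proof}
We argue along an arbitrary sequence of solutions and of points $(\e,\omega_\e)$ in this region, with $S\to0$, and pass freely to subsequences. After rotations, $\eta_i$ is fixed. Take $c=f(0)$ in \eqref{scaled}. Then $|DF|\le3$, and $F\to b$ uniformly on $\mathcal O=\{1/2<s<2,\ \phi<2\delta\}$ by \eqref{c0}.

\textbf{Step 1.} \emph{If $y_\e\to y\in\mathcal O$ and $DF(y_\e)\to p$, then $p$ lies on the segment from $0$ to $Db(y)$.}

Let $Y$ be any smooth vector field near $y$, and put $Z=|DF|^2-\langle DF,Y\rangle$. Where $|DF|$ is bounded away from zero, $B$ is bounded, and differentiating \eqref{scaled} gives $|\cM_\e DF|\le C\e(1+|D^2F|)$. Hence, at such points,
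$$\cM_\e Z\ge\e s^2|D^2F|^2-C.$$
Choose $\Lambda_\e\to\infty$ with $\Lambda_\e(\e+\|F-b\|_\infty)\to0$. For a fixed large $\mu$, maximise $Z-\Lambda_\e(F-b)-\mu\,d(\cdot,y)^2$ over a small closed ball about $y$. The maximum points are interior. They converge to a point $y^\mu$ with $d(y^\mu,y)\le C\mu^{-1/2}$, and the values of $DF$ at them converge to some $p^\mu$. If $p^\mu\ne0$, then at these points
$$\e s^2|D^2F|^2+\Lambda_\e\big[\langle B,DF-Db\rangle-\e s^2\Delta_cF\big]\le C_\mu.$$
The bracket is bounded by \eqref{scaled}. Thus $\e^2|D^2F|^2=O(\e\Lambda_\e)\to0$, and \eqref{scaled} gives $|p^\mu|=1$. Dividing the inequality by $\Lambda_\e$, we get $\langle p^\mu,p^\mu-Db(y^\mu)\rangle\le0$, so $p^\mu=Db(y^\mu)$.

We have shown that $p^\mu\in\{0,Db(y^\mu)\}$. Comparing the maximum with the value at $y_\e$, and letting $\e\to0$ and then $\mu\to\infty$, we obtain
$$|p|^2-\langle p,Y(y)\rangle\le\max\{0,\ 1-\langle Db(y),Y(y)\rangle\}.$$
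Replace $Y$ by $-\tau Y$ and let $\tau\to\infty$. Then $\langle p,Y(y)\rangle\le\max\{0,\langle Db(y),Y(y)\rangle\}$ for every $Y$, which proves Step~1.

\textbf{Step 2.} Let $y_\e=(1,\omega_\e)\to y$ and $\nu=Db(y)$. By \eqref{scaled} and elliptic estimates, the functions $X\mapsto(F(\exp_{y_\e}(\e X))-F(y_\e))/\e$ converge in $C^2_{\rm loc}(\R^N)$ to a solution of $\Delta W=\lambda_0(|\nabla W|^m-1)$ in $\R^N$. By Step~1, $\nabla W=w(X\cdot\nu)\,\nu$ for a function $w:\R\to[0,1]$. Then $w'=\lambda_0(w^m-1)$. If $w<1$ somewhere, this equation would force $w$ to become negative. So $w\equiv1$. Therefore $DF(y_\e)\to\nu$ and $\e D^2F(y_\e)\to0$, as required.
\end{proof}

\begin{lemma}\label{init}
If $i$ is active, then $s|D^2(f-b)|=o(1)$ for $s=S/2$, $\phi\le\delta$.
\end{lemma}

\begin{proof}
Take $\e=S$ and $c=0$ in \eqref{scaled}, and work on $\mathcal Q=\{1/8\le s\le1,\ \phi\le2\delta\}$. Constants may depend on $\delta$. Let $F_0=b+1+\Gamma(\eta_i)$. Then $F=F_0$ on $\mathcal Q\cap\{s=1\}$, and $F-F_0=o(1)$ on $\mathcal Q$ by \eqref{c0}.

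Insert $\hat F=F_0+\e F_1+\e^2F_2$ into \eqref{scaled}. For $j=1,2$, the terms of order $\e^j$ cancel if $\langle Db,DF_j\rangle$ equals a certain smooth expression in $F_0,\dots,F_{j-1}$ and their derivatives. By \eqref{bus}, these transport equations have smooth solutions on $\mathcal Q$ with $F_j=0$ at $s=1$. With this choice, $\hat F$ solves \eqref{scaled} up to an error which is $O(\e^3)$ in $C^1(\mathcal Q)$.

Put $y_1=(1/4-s)^+$, $y_2=(\phi-3\delta/2)^+$ and
$$\Pi=\tau(y_1^4+y_2^4)+M\e^3(1-s),\qquad J=\tau(y_1^3+y_2^3)+M\e^3.$$
Here $M$ is a large constant, and $0<\tau=o(1)$ is chosen so that $|F-\hat F|\le\Pi$ on $\partial\mathcal Q$. By \eqref{bus}, both $\langle Db,D\Pi\rangle$ and $|D\Pi|$ lie between positive multiples of $J$. At a positive interior maximum of $F-\hat F-\Pi$, we have $F>\hat F$, $DF=D\hat F+D\Pi$ and $\Delta_cF\le\Delta_c(\hat F+\Pi)$. Since $D\hat F-Db$ and $D\Pi$ are $o(1)$, equation \eqref{scaled} then gives
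$$J\le C\e^3+C\e\tau(y_1^2+y_2^2)+C\e J\le C'\e^3+J/2,$$
by Young's inequality, with $C'$ independent of $M$. This is impossible if $M>2C'$. A negative minimum of $F-\hat F+\Pi$ is excluded in the same way.

Thus $h=F-\hat F$ is $O(\e^3)$ on $\mathcal Q\cap\{s\ge1/4,\ \phi\le3\delta/2\}$. Since $|DF|\le3$ and $|D\hat F|\to1$, subtracting the two equations gives $\e|\Delta_ch|\le C(|Dh|+|h|+\e^3)$. Rescale a ball of radius $\e$ about a point with $s=1/2$, $\phi\le\delta$ to unit size. The $W^{2,p}$ estimates show that $h=O(\e^3)$ in $C^{1,1/2}$ on a smaller ball. Schauder estimates for the difference of the equations then give $h=O(\e^3)$ in $C^2$. Scaling back, $|D^2h|=O(\e)$ at the centre, and the lemma follows.
\end{proof}

\begin{lemma}\label{one}
If $\delta$ and then $S$ are small enough, and $i$ is active, then $K\cap\{\phi\le\delta\}$ is a single point.
\end{lemma}

\begin{proof}
We work in $\{0<s\le S/2,\ \phi\le\delta\}$, with $\e=1$, $c=0$ in \eqref{scaled}, and write $T=D^2f$. By Lemma~\ref{C1}, $f$ is smooth there, $|Df+\partial_s|\le C\delta$ and $B=\lambda_0m\,Db+o(1)$. In this proof, $C$ is independent of $\delta$.

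The curvature tensor of the cone satisfies $|{\rm Rm}|+s|D{\rm Rm}|\le Cs^{-2}$, and it vanishes when one of its arguments is $\partial_s$. Differentiate \eqref{scaled} twice. The left-hand side becomes
$$s^2\Delta_cT+O\big(s|DT|+|T|+s^{-1}\big).$$
The right-hand side becomes $\langle B,DT\rangle+O(|T|^2+1)$, plus a commutator in which ${\rm Rm}$ is contracted with $B$ and $Df$. This commutator is $O(\delta s^{-2})$, because $Df$ may be replaced in it by $Df+\partial_s$. For $S\le\delta$, we conclude that $|\cM_1T|\le C(s|DT|+|T|^2+\delta s^{-2})$. Since $\cM_1|T|^2=2s^2|DT|^2+2\langle T,\cM_1T\rangle$, it follows that
\begin{equation}\label{ric}
\cM_1|T|^2\ge-C|T|\big(|T|^2+\delta s^{-2}\big).
\end{equation}

For $0<\tau\le S/2$, let $\zeta=s(1-\phi^2/\delta^2)-\tau$. By \eqref{bus}, for small $\delta$,
\begin{equation}\label{out}
-\langle Db,D\zeta\rangle=\Big(1-\frac{\phi^2}{\delta^2}\Big)\cos\sigma\phi+\frac{2\phi\sin\sigma\phi}{\sigma\delta^2}\ge\frac12.
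\end{equation}
The maximum of $|T|\zeta^+$ over our region is continuous in $\tau$ and vanishes for $\tau=S/2$. Suppose that it equals $\sqrt\delta$ for some $\tau$. On $\{s=S/2\}$, Lemma~\ref{init} gives $|T|\zeta^+\le C\delta^2+o(1)$, so the maximum point is interior. There $\delta\zeta^{-2}$ touches $|T|^2$ from above, and $s^2/\zeta=s^2|T|/\sqrt\delta=o(1)$ by Lemma~\ref{C1}. As $|D\zeta|$ and $s|\Delta_c\zeta|$ are bounded for fixed $\delta$, \eqref{out} gives
$$\cM_1|T|^2\le\delta\zeta^{-3}\Big(\frac{6s^2}{\zeta}|D\zeta|^2-2s^2\Delta_c\zeta+2\langle B,D\zeta\rangle\Big)\le\delta\zeta^{-3}\big(-\lambda_0m+o(1)\big).$$
On the other hand, \eqref{ric} and $\zeta\le s$ give $\cM_1|T|^2\ge-C\delta^{3/2}\zeta^{-3}$. This is a contradiction when $\delta$ and then $S$ are small.

Hence $|T|\zeta^+<\sqrt\delta$ for every $\tau$. Letting $\tau\to0$, we get $s|T|\le2\sqrt\delta$ for $\phi\le\delta/2$. The spherical Hessian of $f(s,\cdot)/s$ in a unit direction equals $\sigma^2(sT(e,e)-f_s)$, where $e$ is the corresponding unit vector of the cone. It is therefore at least $\sigma^2/2$ on the cap $\{\phi\le\delta/2\}$, for every $s\le S/2$. By \eqref{lim}, $g_K$ is strictly convex along the geodesics of this cap, so it has at most one minimum point there. By Lemma~\ref{C0}, the cap contains all of $K\cap\{\phi\le\delta\}$.
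\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,{\rm(III)}]
Fix $\delta$ and $S$ small. By Lemma~\ref{dir}, $f\in C(\cB_S)$ depends continuously on $(z,\eta)$. By \eqref{lim} and \eqref{sand}, a point $\xi$ belongs to $K$ if and only if
$$f(s,\xi)-f(0)\le-e^{-\kappa f(0)/m}s+Cs^{12/11}\qquad\text{for all }0<s\le s_*.$$
Hence the set $\{(z,\eta,\xi):\xi\in K\}$ is closed.

Let $\mathcal C_i\subseteq\mathcal P$ be the set of parameters for which $i$ is active. These sets are closed, and they cover $\mathcal P$ since $K\ne\emptyset$. By Lemma~\ref{C0}, $z_i>0$ on $\mathcal C_i$. In particular, $\mathcal C_i$ contains all parameters with $z_i=1$. On $\mathcal C_i$, the point $k_i$ given by Lemma~\ref{one} is a continuous function of $(z,\eta)$, because its graph is closed.

In normal coordinates centred at $\xi_i$, Lemma~\ref{C0} gives $|\eta_i-k_i|\le\delta$ on $\mathcal C_i$. Extend $\eta_i-k_i$ to a continuous map $e_i$ from $\mathcal P$ to the closed ball of radius $\delta$. Let $d_i$ be the distance from $(z,\eta)$ to $\mathcal C_i$. By Brouwer's theorem, the map
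$$(z,\eta)\longmapsto\Big(\frac{z_i+d_i}{1+\sum_jd_j},\ e_i\Big)_{1\le i\le n}$$
has a fixed point in $\mathcal P$. At this point, $z_i\sum_jd_j=d_i$ for all $i$. Choosing an active $i$, we get $\sum_jd_j=0$. So every index is active, and $\eta_i=e_i$ says that $k_i=\xi_i$. Thus $K=\{\xi_1,\dots,\xi_n\}$.

The function $u=\gamma e^f$ solves \eqref{eq} and has a positive limit at zero. Since $\Theta\ne0$, a scaling $j^\Theta u(j\,\cdot)$ makes this limit equal to $\gamma$, and it does not change $K$.
\end{proof}

\section{The list of profiles is complete (Proof of Theorem~\ref{T2})}\label{S5}

We now assume only \eqref{cond}. Primes denote derivatives in $t$, and limits are taken as $t\to\infty$.

\begin{lemma}\label{rad}
Every positive radial solution $U$ near zero is asymptotic to a profile allowed by Table~\ref{tab}.
\end{lemma}

\begin{proof}
Put $p=U'/U$, $y=p-\Theta$, $E=(e^{-\Theta t}U)^\kappa$ and $P(p)=p^2+2\rho p+\lambda$. Then $p$ is bounded for large $t$ by Corollary~\ref{grad}, and
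\begin{equation}\label{sys}
p'=E|p|^m-P(p),\qquad E'=\kappa yE.
\end{equation}
If $\lambda\ne0$, then $p'=-\lambda$ at every zero of $p$, so $p$ has at most one zero. If $\lambda=0$, then $e^{2\rho t}U'$ is non-decreasing. So either $p\neq0$ for large $t$, or $\lambda=0$ and $U$ is eventually constant. The latter behaviour is in the table: for $\lambda=0<\Theta$, one of $\Phi^\pm$ equals $1$. We may thus assume that $p\ne0$.

Where $p'=0$, we have $p''=\kappa yE|p|^m$. So every critical point of $|y|$ with $y\neq0$ is a strict local minimum. Consequently, for large $t$, $y$ has a fixed sign or vanishes identically, and $p$ is monotone. Let $L=\lim p$. By \eqref{sys},
\begin{equation}\label{avg}
\int_t^{t+1}E|p|^m\to P(L).
\end{equation}

\textbf{Case 1: $L<\Theta$.} Then $E$ decays exponentially and $P(L)=0$. The function $U$ solves $U''+2\rho U'+(\lambda-E|p|^m)U=0$. As $\int^\infty tE|p|^m<\infty$, this linear equation has a fundamental system asymptotic to $\Phi^+,\Phi^-$ (see \cite[Chapter~XI, \S9]{Ha}). Thus $U\sim\gamma\Phi^\pm$, where $\Theta_\pm=L<\Theta$.

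\textbf{Case 2: $L>\Theta$.} Then $E$ grows exponentially. By \eqref{avg} and monotonicity, $p$ decays exponentially. Hence $U\to\gamma\in(0,\infty)$, $\Theta<L=0$ and $\lambda=P(0)\ge0$.

\textbf{Case 3: $L=\Theta$.} Now $E'/E\to0$ and $|p|$ is monotone. Using \eqref{avg} on $[t-1,t]$ and on $[t,t+1]$, we get $E|p|^m\to\ell$, so $\ell\ge0$. If $\ell>0$ and $\Theta\ne0$, then $U\sim U_0$. If $\ell>0$ and $\Theta=0$, then $E\to\infty$, $p>0$ and $(E^{1/m})'\to\kappa\lambda^{1/m}/m$, so $U\sim E_0$.

For $\ell=0$, we use two elementary facts.
\begin{itemize}
\item[(F1)] If $Z'=(\alpha+o(1))Z+\alpha_0+o(1)$ with $\alpha\ne0$, then $Z\to-\alpha_0/\alpha$ or $|Z|\to\infty$.
\item[(F2)] If $y\to0$ and $y'/y$ has a non-zero limit, finite or not, then $y$ is integrable at infinity.
\end{itemize}

\emph{(a) $\ell=0$ and $\Theta\ne0$.} Here $E\to0$, so $y$ is negative and not integrable. Put $a=2(\Theta+\rho)$ and $Z=y/E$. Then
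$$y'/y=|p|^m/Z-a-y,\qquad Z'=|p|^m-\big(a+(1+\kappa)y\big)Z.$$
If $a\ne0$, (F1) and (F2) give $Z\to|\Theta|^m/a$. So $a<0$, which means $\Theta=\Theta_-<\Theta_+$. Integrating $(1/E)'=-\kappa Z$, we obtain $U\sim V_0$.

If $a=0$, then $W=e^{-\Theta t}U$ satisfies $W''\sim|\Theta|^mW^{1+\kappa}$, with $W'<0$ and $W,W'\to0$. Multiplying by $W'$ and integrating gives $(W')^2\sim2|\Theta|^mW^{\kappa+2}/(\kappa+2)$. Hence $U\sim W_0$.

\emph{(b) $\lambda=\Theta=0$.} If $p$ is integrable, then $U\to\gamma$. Otherwise, $U\to\infty$ when $p>0$, and $U\to0$ when $p<0$.

Let $\rho\ne0$ and put $Z=p/(E|p|^m)$. Then
$$p'/p=1/Z-2\rho-p,\qquad Z'=1-m+\big(2\rho(m-1)-qp\big)Z.$$
By (F2), $|Z|$ tends neither to $0$ nor to $\infty$. This excludes $m=1$, for which $|Z|=U^{-\kappa}$. By (F1), $Z\to1/(2\rho)$. So $p$ has the sign of $\rho$, and $E\sim2|\rho||p|^{1-m}$. The last relation shows that $p>0$ if and only if $m>1$. Thus $\rho(m-1)>0$ and $(E^{1/(m-1)})'\to\kappa(2|\rho|)^{1/(m-1)}/|m-1|$, which gives $U\sim Y_0$.

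Let $\rho=0$. Put $h(\xi)=\xi^{2-m}/(2-m)$ if $m\neq2$, and $h(\xi)=\log\xi$ if $m=2$. Then $h(|U'|)-U^{q+1}/(q+1)$ is constant. If $U\to\infty$, this contradicts $h(|U'|)\le h(U)=o(U^{q+1})$. So $U,U'\to0$, which forces $m<2$ and the constant to be zero. One more integration gives $U\sim Z_0$.
\end{proof}

From now on, $u$ is an arbitrary positive solution near zero and $v=\log u$.

\begin{lemma}\label{trap}
If $\osc_\Sp v(t,\cdot)\le\delta$ for all large $t$, then there is a positive radial solution $U$ near zero such that $|v-\log U|\le\delta$ for all large $t$.
\end{lemma}

\begin{proof}
Let $\underline U=e^{-\delta}\max_\omega u$ and $\overline U=\min_\omega u$. For large $T$, we have $\underline U\le\overline U$ and $|\nabla v|\le C_0$ on $\{t\ge T\}$. Write $\hat U$ for the projection of $U$ onto $[\underline U,\overline U]$. For $M\ge C_0$ and large $n$, consider
$$U''+2\rho U'-U=-(\lambda+1)\hat U+e^{-\kappa\Theta t}\hat U^q\min\{|U'|,M\hat U\}^m\quad\text{on }(T,n),$$
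with $U=\overline U$ at the endpoints. The right-hand side is bounded, so Schauder's fixed point theorem gives a solution.

If $U-\overline U$ had a positive maximum, so would $U-u$. At that point $\hat U=u$ and $|U'|=|\nabla u|\le Mu$, so $\cL(U-u)=U-u>0$. This is impossible. The same argument, applied to the subsolution $e^{-\delta}u$ of \eqref{cyl}, gives $U\ge\underline U$. Hence $\hat U=U$.

It follows that $U$ varies by a bounded factor on unit intervals and that $(e^{2\rho t}U')'\ge-\lambda e^{2\rho t}U$. By the mean value theorem, each of $(t-1,t)$ and $(t,t+1)$ contains a point where $|U'|\le CU(t)$. Integrating the differential inequality between these points and $t$, we get $|U'|\le C_1U$ on $[T+1,n-1]$, with $C_1$ independent of $M$ and $n$. Take $M\ge C_1$ and let $n\to\infty$ along a subsequence.
\end{proof}

\begin{lemma}\label{sym}
We have $\osc_\Sp v(t,\cdot)\to0$ as $t\to\infty$.
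\end{lemma}

\begin{proof}
The oscillation is bounded by Corollary~\ref{grad}. By Lemmas~\ref{rad} and~\ref{trap}, $u$ is comparable to a profile from Table~\ref{tab}. So $w=v-\Theta t$ tends uniformly to $+\infty$, tends uniformly to $-\infty$, or is bounded. Fix $\omega_0\in\Sp$ and let $t_n\to\infty$. Along a subsequence, $u_n=u(t_n+\cdot,\cdot)/u(t_n,\omega_0)$ converges locally uniformly on $\R\times\Sp$ to some $u_\infty>0$. It suffices to show that $u_\infty$ is independent of $\omega$. We have
\begin{equation}\label{un}
\cL u_n+\lambda u_n=e^{\kappa w(t_n+\cdot,\cdot)}|\nabla\log u_n|^mu_n.
\end{equation}

If $w\to+\infty$, integration against test functions shows that the right-hand side of \eqref{un} is bounded in $L^1_{\rm loc}$. Thus $\nabla\log u_n\to0$ locally in measure. These gradients are bounded, so $u_\infty$ is constant.

If $w\to-\infty$, then $\cL u_\infty+\lambda u_\infty=0$. The spherical mean of $u_\infty$ is a positive solution of the radial equation on $\R$. Hence $\lambda\le\rho^2$, and $e^{\rho t}$ times this mean is $O((1+|t|)e^{\sqrt{\rho^2-\lambda}\,|t|})$. Consider the coefficient of $u_\infty$ along a spherical harmonic with eigenvalue $\mu>0$. It is a linear combination of $\exp(-\rho t\pm\sqrt{\rho^2-\lambda+\mu}\;t)$. By positivity, it is also bounded on $\R$ by a multiple of the mean. So it vanishes.

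If $w$ is bounded, its translates are precompact in $C^2_{\rm loc}$. Suppose first that $\Theta\ne0$. Some limit of translates attains the global maximum $\limsup w$, and at that point \eqref{veq} gives $e^{\kappa\limsup w}|\Theta|^m\le\ell$. Similarly, $e^{\kappa\liminf w}|\Theta|^m\ge\ell$. So $w$ converges.

Finally, if $w$ is bounded and $\Theta=0$, the table forces $\lambda=0$. Then $\cL u\ge0$, so $\max_\omega u(t,\cdot)$ attains its maximum over any compact interval at an endpoint. It therefore has a limit, which is finite and positive. Thus $u_\infty$ attains its maximum and satisfies $\cL u_\infty\ge0$, so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemmas~\ref{rad}--\ref{sym}, for every $\delta>0$ there is an allowed profile $\Psi_\delta$ with $\limsup_{|x|\to0}|\log(u/\Psi_\delta)|\le\delta$. For fixed parameters, the quotient of profiles from different rows of the table tends to $0$ or $\infty$. So all the $\Psi_\delta$ belong to the same row. If this row contains a free constant, the constants $\gamma_\delta$ satisfy $|\log(\gamma_\delta/\gamma_{\delta'})|\le\delta+\delta'$, and hence converge in $(0,\infty)$. Letting $\delta\to0$ completes the proof.
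\end{proof}

\section{Solutions in the punctured space (Proof of Theorem~\ref{T3})}\label{S6}

If $\lambda=0$, then \eqref{non} fails and the positive constants are solutions. We assume from now on that $\lambda\ne0$. By inversion, Theorem~\ref{T2} applies both at zero and at infinity.

\emph{Symmetry.} Let $u$ be a positive solution in $\R^N\setminus\{0\}$ and let $Q\in O(N)$. By Theorem~\ref{T2}, $u(Qx)/u(x)\to1$ at zero and at infinity. Lemma~\ref{comp} gives $u(Qx)\le u(x)$. As $Q$ is arbitrary, $u$ is radial.

\emph{Non-existence.} Both conditions in \eqref{non} are invariant under inversion. If $\lambda<0$ and $\ell\le0$, then $\Theta_-\le\Theta\le\Theta_+$ and $\Theta_-<0<\Theta_+$. The only possible profiles are $\gamma\Phi^-$ and $V_0$, so a global solution tends to zero at both ends. At its maximum point, \eqref{cyl} gives $\Delta u=-\lambda u>0$, which is impossible. If $\Theta=0$ and $\lambda>\rho^2$, the only profile is $E_0$, so a global solution tends to infinity at both ends. At its minimum point, $\Delta u=-\lambda u<0$, which is again impossible.

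\emph{Existence.} Suppose that \eqref{non} fails. If $\lambda<0$ or $\lambda>\rho^2$, then $\ell>0$ and $\Theta\ne0$, so $U_0$ is a solution. It remains to treat $0<\lambda\le\rho^2$. By inversion, we may take $\rho>0$, so that $\Theta_+<0$. Consider the autonomous system \eqref{sys} in the strip $\Theta_+<p<0$, $E>0$. Since $(\log E)'$ is bounded there, an orbit can leave only through the two sides. We have $p'>0$ on $\{p=\Theta_+\}$ and $p'=-\lambda<0$ on $\{p=0\}$. So no orbit leaves in forward time.

Fix $E(0)=1$. The values $p(0)\in(\Theta_+,0)$ for which the backward orbit reaches $\{p=\Theta_+\}$ form a non-empty open set, by transversality. The same holds for $\{p=0\}$, and the two sets are disjoint. By connectedness, some orbit stays in the strip for all $t\in\R$. Then $u=e^{\Theta t}E^{1/\kappa}$ is a positive solution in $\R^N\setminus\{0\}$. \qed

\end{document}
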